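\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the phase transition\\[0.5ex] for nonsingular Bernoulli actions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Berendschot proved that when the marginals of a nonsingular Bernoulli action are moved linearly towards a fixed measure, a single critical parameter separates dissipativity from weak mixing. We give a short proof, based on Parseval's identity and Kolmogorov's zero-one law. The same construction leads to elementary proofs of the companion results on strong ergodicity and on unimodular groups acting on trees.
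\end{abstract}

\section{Introduction}

Let $G$ be a countably infinite group and let $(\mu_g)_{g\in G}$ be mutually equivalent probability measures on a standard Borel space $X_0$. The associated \emph{Bernoulli action} is the shift
\[
G\actson \prod_{h\in G}(X_0,\mu_h):\qquad (g\cdot x)_h=x_{g^{-1}h}.
\]
It is \emph{nonsingular} if it preserves null sets. Kakutani's theorem \cite{Kak48} expresses this in terms of the Hellinger distance $H^2(\alpha,\beta)=1-\int\sqrt{d\alpha\,d\beta}$, as the condition
\begin{equation}\label{eq:kakutani}
\sum_{h\in G}H^2(\mu_{gh},\mu_h)<+\infty\quad\text{for all } g\in G.
\end{equation}
With identical marginals the action is mixing. In general it may even have a fundamental domain, and criteria for its ergodicity were developed in \cite{VW17,Kos18,Dan18,BKV19}.

Both extremes can occur in a single one-parameter family. Arano, Isono and Marrakchi \cite{AIM19} found such a phase transition for nonsingular Gaussian actions, and Kosloff and Soo \cite{KS20} found one for Bernoulli shifts of $\Z$ on two symbols. Berendschot \cite{Ber22} then treated all groups and all base spaces, as follows. Given a probability measure $\nu$ on $X_0$ and $t\in[0,1]$, put
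\begin{equation}\label{eq:family}
\mu_g^t=(1-t)\nu+t\mu_g,\qquad (X,\mu^t)=\prod_{g\in G}(X_0,\mu_g^t).
\end{equation}
Our main purpose is to give a simpler proof of the following theorem.

\begin{letterthm}[{\cite[Theorem A]{Ber22}}]\label{thm:A}
Suppose that $G\actson(X,\mu^1)$ is nonsingular and that $\nu\sim\mu_e$. Then all the actions $G\actson(X,\mu^t)$ are nonsingular, and for some $t_1\in[0,1]$ they are weakly mixing when $t<t_1$ and dissipative when $t>t_1$.
\end{letterthm}

Dissipativity includes essential freeness here, with one necessary proviso: if $t=1$ and $\mu^1$ has an atom, finite stabilizers must be allowed (Remark \ref{rem:atom}).

The proof in \cite{Ber22}, the only earlier one that we know, passes through conservativeness in two steps. An argument with disintegrations shows that if the action is not dissipative at some parameter, then it is conservative at all smaller ones. Conservativeness is then upgraded to weak mixing, using its stability under products with measure preserving actions and the multiplier theorem of Schmidt and Walters \cite{SW81}.

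We replace both steps by one construction. For $s<t$, a sample of $\mu^s$ is obtained from a sample $x$ of $\mu^t$ by applying i.i.d.\ noise. Let $A$ be a nontrivial invariant set for $\mu^s$. For almost every $x$, the event that the noisy copy of $x$ lies in $A$ really depends on the noise. The coordinates of the noise that contribute most to its variance form a finite nonempty set $M(x)\subset G$, and $M(g\cdot x)=gM(x)$. So the action is dissipative at $t$. The argument needs no recurrence theorem, Hopf decomposition or Radon--Nikodym cocycle.

The same construction shortens the proofs of the two companion theorems.

\begin{letterthm}[{\cite[Theorem B]{Ber22}}]\label{thm:B}
If, in Theorem \ref{thm:A}, the group $G$ is nonamenable, then for some $t_0>0$ all the actions $G\actson(X,\mu^t)$ with $t<t_0$ are strongly ergodic.
\end{letterthm}

For the second one, let $T$ be a locally finite tree with root $\rho$ and with set of oriented edges $E$. Take equivalent probability measures $\mu_0,\mu_1$ on $X_0$. Put $\mu_e=\mu_0$ for the edges $e$ that point towards $\rho$, and $\mu_e=\mu_1$ for the others. Every subgroup $G\subset\Aut(T)$ has a nonsingular action
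\begin{equation}\label{eq:tree}
G\actson (X,\mu)=\prod_{e\in E}(X_0,\mu_e):\qquad (g\cdot x)_e=x_{g^{-1}\cdot e}.
\end{equation}
The \emph{Poincar\'e exponent} $\delta$ of $G$ is the infimum of the $a>0$ with $\sum_{v\in G\cdot\rho}\exp(-a\,d(\rho,v))<+\infty$.

\begin{letterthm}[{cf.\ \cite[Theorem C]{Ber22}}]\label{thm:C}
Let $G\subset\Aut(T)$ be closed and nonelementary. If $1-H^2(\mu_0,\mu_1)<\exp(-\delta/2)$, then \eqref{eq:tree} is dissipative up to compact stabilizers. If $1-H^2(\mu_0,\mu_1)>\exp(-\delta/2)$ and $G$ is unimodular, then \eqref{eq:tree} is weakly mixing.
\end{letterthm}

Unimodularity is not assumed in \cite{Ber22}, but the second assertion is false without it (Remark \ref{rem:unimodular}).

Several ingredients are borrowed. The noise is that of \cite[Section 4.1]{KS20} and \cite{Ber22}, and the latter already combines resampling of coordinates with the zero-one law. Lemma \ref{lem:positive} is a qualitative relative of reverse hypercontractivity \cite{MOS13}. The orthogonal decomposition in Section \ref{sec:variance} goes back to Hoeffding \cite{Hoe48} and is a standard tool for measure preserving Bernoulli actions, see \cite{KT08}. The weights that we form from it are the Shapley values of \cite{Owe14}.

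For Theorem \ref{thm:B} we follow \cite{AIM19,MV20,Ber22} in using that noise contracts the variance, but a direct $\ell^1$ estimate and a trick from \cite{JS87} take the place of weak containment of representations. For Theorem \ref{thm:C} we keep the first moment bound and the perturbation of $\mu_0,\mu_1$ from \cite{Ber22}, as well as the idea of following paths with nonnegative increments \cite{Big77,LP92,AIM19,Ber22}. We run a branching process on the orbit itself, which avoids compactly generated subgroups, Hausdorff dimension and the percolation theorem of \cite{Lyo89}.

\section{Preliminaries}

In this section $G$ is a locally compact second countable group, acting on a countably infinite set $I$ with compact open stabilizers. For Theorems \ref{thm:A} and \ref{thm:B} one only needs a countable group acting on $I=G$ by left translation. We write $\Fin(I)$ for the countable set of finite nonempty subsets of $I$. The group acts on functions by $g\cdot f=f\circ g^{-1}$.

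\subsection{Nonsingular actions}

Let $G\actson(X,\mu)$ be a nonsingular action on a standard probability space. It is \emph{weakly mixing} if its product with each ergodic probability measure preserving (pmp) action is ergodic. It is \emph{dissipative up to compact stabilizers} if its ergodic components are transitive actions with compact stabilizers, and \emph{dissipative} if it is moreover essentially free. For countable $G$, a sequence of measurable functions $F_n\colon X\to\{\pm1\}$ is \emph{almost invariant} if $\|g\cdot F_n-F_n\|_2\to0$ for all $g$, and the action is \emph{strongly ergodic} if this forces $\Var(F_n)\to0$.

Equivariance of a measurable map is understood almost everywhere, for each $g$. Such a map agrees a.e.\ with a strictly equivariant map on an invariant conull set. This is clear for countable $G$, and is \cite[Proposition B.5]{Zim84} in general. The following lemma is standard. Theorem \ref{thm:A} uses only its first point.

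\begin{lemma}\label{lem:marker}
Suppose that there is an equivariant measurable map $M\colon X\to\Fin(I)$.
\begin{enumerate}
\item The action $G\actson(X,\mu)$ is dissipative up to compact stabilizers.
\item If $G$ is not compact, the action is not weakly mixing.
\item If $G$ is unimodular with Haar measure $\lambda$, then $\int_G\frac{dg\mu}{d\mu}\,d\lambda(g)<+\infty$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The sets $X_K=M^{-1}(K)$ partition $X$ and satisfy $g\cdot X_K=X_{g\cdot K}$. The stabilizer $G_K$ of $K$ is compact and open. So the action is a countable disjoint union of actions induced from compact group actions $G_K\actson X_K$, whose ergodic components are their orbits.

2. The pmp shift on $\{0,1\}^I$ with uniform marginals is ergodic, since the orbits in $I$ are infinite. The invariant set $\{(x,y):y|_{M(x)}=0\}\subset X\times\{0,1\}^I$ has measure in $(0,1/2]$.

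3. The integral of this function over $X_K$ is $\int_G\mu(X_{g^{-1}\cdot K})\,d\lambda(g)=\int_G\mu(X_{g\cdot K})\,d\lambda(g)\le\lambda(G_K)$.
\end{proof}

\subsection{Product spaces}\label{sec:variance}

Let $(\Omega,\Prob)=(\Omega_0,p)^I$ be a power of a standard probability space. Writing each factor $L^2(\Omega_0)$ as the sum of $\C1$ and its orthogonal complement gives
\[
L^2(\Omega)=\C1\oplus\bigoplus_{K\in\Fin(I)}\ \bigotimes_{i\in K}\bigl(L^2(\Omega_0)\ominus\C1\bigr).
\]
Let $Q_K$ be the projection onto the summand indexed by $K$. We share the variance of $f\in L^2(\Omega)$ among the coordinates by setting
\[
\sigma(f)=\sum_{K\in\Fin(I)}\|Q_Kf\|_2^2\,\frac{1_K}{|K|}\in\ell^1(I)_+ .
\]
By Parseval's identity, and because the shift permutes the summands,
\begin{equation}\label{eq:sigma}
\|\sigma(f)\|_1=\Var(f)\qquad\text{and}\qquad\sigma(g\cdot f)=g\cdot\sigma(f).
\end{equation}
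The map $\sigma$ is continuous, since the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:lipschitz}
\|\sigma(f)-\sigma(f')\|_1\le(\|f\|_2+\|f'\|_2)\,\|f-f'\|_2 .
\end{equation}

For completeness we also prove the following fact from \cite[Lemma 2.2]{BKV19}.

\begin{lemma}\label{lem:free}
If $G$ is countable and $\mu=\prod_{h\in G}\mu_h$ has no atoms, the Bernoulli action is essentially free.
\end{lemma}

\begin{proof}
Let $m_h=\max_a\mu_h(\{a\})$, so that $\prod_hm_h=0$. Given $g\neq e$, colour $G$ with three colours so that $h$ and $g^{-1}h$ never have the same colour. Some colour class $J$ has $\prod_{h\in J}m_h=0$. A fixed point of $g$ is determined on $J$ by its values off $J$, so the fixed points form a null set by Fubini's theorem.
\end{proof}

\section{The phase transition: proof of Theorems \ref{thm:A} \& \ref{thm:B}}

Let $G\actson I$ be as above, and let $\nu$ and $(\mu_i)_{i\in I}$ be equivalent probability measures on $X_0$. Define $\mu^t=\prod_i\mu_i^t$ on $X=X_0^I$ as in \eqref{eq:family}, and assume that $G\actson(X,\mu^1)$ is nonsingular.

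Fix $t\in[0,1]$ and $r\in[0,1)$, and put $s=rt$. The \emph{noise} is the pmp shift on
\[
(\Omega,\Prob)=\bigl(X_0\sqcup\{*\},\ (1-r)\nu+r\delta_*\bigr)^I,
\]
and it is applied by the equivariant map
\[
\Psi\colon X\times\Omega\to X:\qquad\Psi(x,\omega)_i=\begin{cases}x_i&\text{if }\omega_i=*,\\ \omega_i&\text{otherwise.}\end{cases}
\]
Since $r\mu_i^t+(1-r)\nu=\mu_i^s$, we have $\Psi_*(\mu^t\times\Prob)=\mu^s$. The case $t=1$ shows that every action $G\actson(X,\mu^s)$ is nonsingular. For a bounded Borel function $F$ on $X$, write $PF(x)=\int F(\Psi(x,\omega))\,d\Prob(\omega)$.

\begin{lemma}\label{lem:positive}
If $A\subset X$ is Borel and $\mu^s(A)>0$, then $P1_A>0$ holds $\mu^t$-a.e.
\end{lemma}

\begin{proof}
Fix $i\in I$ and freeze all coordinates of $x$ other than $x_i$. Let $h(a)$ be the probability that $\Psi(x,\omega)$ lies in $A$ after its $i$-th coordinate is set to $a$. Then
\begin{equation}\label{eq:one}
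P1_A(x)=r\,h(x_i)+(1-r)\int h\,d\nu .
\end{equation}
If this vanishes for one value of $x_i$, then $h=0$ $\nu$-a.e., so it vanishes for almost every value of $x_i$. Thus the set $\{P1_A=0\}$ is essentially independent of each coordinate. By Kolmogorov's zero-one law it is null or conull. It is not conull, because $\int P1_A\,d\mu^t=\mu^s(A)>0$.
\end{proof}

\begin{proposition}\label{prop:key}
If $s<t$ and $G\actson(X,\mu^s)$ is not weakly mixing, then there is an equivariant measurable map $M\colon(X,\mu^t)\to\Fin(I)$.
\end{proposition}

\begin{proof}
Take an ergodic pmp action $G\actson(Y,\eta)$ and an invariant Borel set $A\subset X\times Y$ that is neither null nor conull for $\mu^s\times\eta$. Denote its sections by $A_y\subset X$. The sets $\{y:\mu^s(A_y)=0\}$ and $\{y:\mu^s(A_y)=1\}$ are invariant and not conull, so they are null. Define $f_{x,y}\in L^2(\Omega)$ and $w(x)\in\ell^1(I)_+$ by
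\[
f_{x,y}(\omega)=1_A(\Psi(x,\omega),y),\qquad w(x)=\int_Y\sigma(f_{x,y})\,d\eta(y).
\]
Lemma \ref{lem:positive}, applied to $A_y$ and to its complement, shows that $f_{x,y}$ is nonconstant for $(\mu^t\times\eta)$-a.e.\ $(x,y)$. So by \eqref{eq:sigma},
\[
0<\|w(x)\|_1=\int_Y\Var(f_{x,y})\,d\eta(y)\le1\quad\text{for $\mu^t$-a.e. }x.
\]
Since $A$ is invariant, $f_{g\cdot x,g\cdot y}=g\cdot f_{x,y}$. Since $\eta$ is invariant, \eqref{eq:sigma} then gives $w(g\cdot x)=g\cdot w(x)$. A nonzero element of $\ell^1(I)_+$ attains its maximum on a finite nonempty set. Let $M(x)$ be this set for $w(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Nonsingularity was shown above. Let $t_1$ be the infimum of the $s\in[0,1]$ for which $G\actson(X,\mu^s)$ is not weakly mixing, and $t_1=1$ if there are none. The action is weakly mixing for $t<t_1$. For $t>t_1$ it is dissipative up to finite stabilizers, by Proposition \ref{prop:key} and Lemma \ref{lem:marker}(1).

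It remains to check freeness. If $\nu$ is a point mass, so is every $\mu^t$, and $t_1=1$. Otherwise, for $t<1$, the atoms of all the $\mu_g^t$ have mass at most $t+(1-t)\max_a\nu(\{a\})<1$, so $\mu^t$ has no atoms. Hence Lemma \ref{lem:free} applies, unless $t=1$ and $\mu^1$ has an atom.
\end{proof}

\begin{remark}\label{rem:atom}
Freeness can fail in that last case. Let $G=\Z\times\Z/2\Z$, let $\nu$ be uniform on $X_0=\{0,1\}$, and let $a\in X$ be the indicator function of $\{(n,j):n\ge0\}$. Let $\mu_{(n,j)}$ give mass $1-2^{-|n|-1}$ to $a_{(n,j)}$. Then $\mu^1$ is equivalent to counting measure on the finite modifications of $a$. So the action is nonsingular, and the atom $a$ is fixed by $\Z/2\Z$.

Nevertheless $t_1=0$. Indeed, put $R_0=0$ and $R_{n+1}-R_n=x_{(n,0)}+x_{(n,1)}-1$ for $n\in\Z$. For $t>0$, the law of large numbers gives $R_n\to+\infty$ as $|n|\to\infty$, $\mu^t$-a.e. So Lemma \ref{lem:marker}(2) applies to $M(x)=\{(n,j):R_n\text{ is minimal}\}$.
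\end{remark}

For strong ergodicity, we average the weights $\sigma$ over $x$ instead of locating their maximum.

\begin{proof}[Proof of Theorem \ref{thm:B}]
As $G$ is nonamenable, Reiter's condition fails: there are a finite set $S\subset G$ and $\kappa>0$ such that
\begin{equation}\label{eq:reiter}
\|m\|_1\le\kappa\sum_{g\in S}\|g\cdot m-m\|_1\quad\text{for all }m\in\ell^1(G)_+ .
\end{equation}
Since $H^2$ is subadditive over products and jointly convex, the total variation norm satisfies
\[
\|g\mu^t-\mu^t\|^2\le8H^2(g\mu^t,\mu^t)\le8t\sum_{h\in G}H^2(\mu_{gh},\mu_h).
\]
By \eqref{eq:kakutani} we can choose $t_0\in(0,1/2]$ with $\kappa\sum_{g\in S}\|g\mu^t-\mu^t\|\le1/4$ for all $t<2t_0$.

\medskip\noindent{\bf Claim.} For $s<t_0$ and every Borel function $F\colon X\to\{\pm1\}$,
\[
\Var_{\mu^s}(F)\le\frac12+4\kappa\sum_{g\in S}\|g\cdot F-F\|_{L^2(\mu^s)} .
\]

\noindent{\it Proof of claim.} Use the noise with $r=1/2$ and $t=2s$. Let $J=\{i:\omega_i=*\}$ and let $F_J(x)$ be the conditional expectation of $f_x=F(\Psi(x,\cdot))$ given $J$. The random sets $J$ and $J^c$ have the same law, so $PF=\E_J(F_J+F_{J^c})/2$. For fixed $J$, the functions $F_J$ and $F_{J^c}$ depend on disjoint sets of coordinates, so they are independent under $\mu^t$. By Jensen's inequality,
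\[
\Var_{\mu^t}(PF)\le\E_J\Var_{\mu^t}\Bigl(\frac{F_J+F_{J^c}}2\Bigr)=\frac12\,\E_J\Var_{\mu^t}(F_J)\le\frac12\Var_{\mu^s}(F).
\]
Hence $m=\int\sigma(f_x)\,d\mu^t(x)$ satisfies
\[
\|m\|_1=\Var_{\mu^s}(F)-\Var_{\mu^t}(PF)\ge\frac12\Var_{\mu^s}(F).
\]
Fix $g$ and put $f'_x=(g\cdot F)(\Psi(x,\cdot))=g\cdot f_{g^{-1}\cdot x}$. Then $g\cdot m=\int\sigma(f'_x)\,d(g\mu^t)(x)$, so \eqref{eq:sigma} and \eqref{eq:lipschitz} give
\[
\|g\cdot m-m\|_1\le\|g\mu^t-\mu^t\|+2\|g\cdot F-F\|_{L^2(\mu^s)} .
\]
Inserting both estimates in \eqref{eq:reiter} proves the claim.

\medskip
A dissipative action on a nonatomic probability space has an invariant set of measure $1/2$, namely the saturation of a suitable part of a fundamental domain. The claim rules this out for $s<t_0$. So $t_0\le t_1$, and $G\actson(X,\mu^s)$ is ergodic for $s<t_0$.

Suppose that one of these actions is not strongly ergodic. Take an almost invariant sequence $F_n\colon X\to\{\pm1\}$ whose means tend to some $b\in(-1,1)$. Its weak$^*$ limit points are invariant, hence constant, so $F_n\to b$ weak$^*$. If $k_n\to\infty$ fast enough, $F_nF_{k_n}$ is therefore an almost invariant sequence whose means tend to $b^2$. Repeating this, we may assume that $b^2<1/2$. Then $\Var(F_n)\to1-b^2>1/2$, contrary to the claim.
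\end{proof}

\begin{remark}\label{rem:variant}
In \cite[Section 3]{Ber22}, both theorems are also proved with $\nu\sim\mu_e$ replaced by the assumption that $\nu\ll\mu_e$ and $\sup_g|\log d\mu_g/d\mu_e|<+\infty$ a.e. Our proofs adapt as follows. Let $t>0$. For a.e.\ $a\in X_0$, the numbers $(d\mu_g^t/d\mu_e)(a)$, $g\in G$, stay in a compact subset of $(0,+\infty)$. In particular $\mu^t$ has no atoms, unless $\mu_e$ is a point mass. So only Proposition \ref{prop:key} needs a new argument.

By \eqref{eq:one}, changing one coordinate changes $P1_A$ by at most $r<1$. If $P1_A$ is a.e.\ $\{0,1\}$-valued, it is therefore a.e.\ constant, and $\mu^s(A)\in\{0,1\}$. Using this in place of Lemma \ref{lem:positive}, we find that $w\ne0$ on a nonnegligible invariant set. By Lemma \ref{lem:marker}(3), the series $\sum_g(dg\mu^t/d\mu^t)(x)$ converges a.e.\ on that set.

We conclude with the zero-one argument of \cite[Proposition 4.3]{BV20}. The coordinate $x_h$ enters the $g$-th term only through the factor $(d\mu^t_{g^{-1}h}/d\mu^t_h)(x_h)$, which is bounded away from $0$ and $+\infty$ uniformly in $g$. So convergence is essentially independent of each coordinate, and holds a.e. Let $M(x)$ be the set of $g$ that index the largest terms. It is equivariant by the chain rule.
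\end{remark}

\section{Groups acting on trees: proof of Theorem \ref{thm:C}}

Let $G\subset\Aut(T)$ be closed and nonelementary. What we use of this is that vertex and edge stabilizers are compact and open, and that $G$ fixes no end of $T$. Moving the root alters finitely many marginals in \eqref{eq:tree}, so it preserves the class of $\mu$. It also preserves $\delta$.

Put $\theta=(1-H^2(\mu_0,\mu_1))^2$ and $\varphi=\log(d\mu_1/d\mu_0)$. Write $\bar e$ for the reverse of an edge $e$. For a vertex $v$, define
\[
S_v(x)=\sum_e\bigl(\varphi(x_{\bar e})-\varphi(x_e)\bigr),
\]
where $e$ runs through the edges of the directed path from $\rho$ to $v$. Directly from the definitions,
\begin{equation}\label{eq:S}
\frac{dg\mu}{d\mu}=\exp(S_{g\cdot\rho}),\qquad S_{g\cdot v}(g\cdot x)=S_v(x)+S_{g\cdot\rho}(g\cdot x),\qquad\int\exp(S_v/2)\,d\mu=\theta^{d(\rho,v)} .
\end{equation}

\begin{lemma}\label{lem:branching}
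Suppose that $\theta>\exp(-\delta)$. For a suitable root $\rho$, the probability that $S_v\ge0$ for infinitely many $v\in G\cdot\rho$ is positive.
\end{lemma}

\begin{proof}
Fix $\beta$ with $\exp(-\delta)<\beta<\theta$.

\medskip\noindent{\it Choice of the root.} A \emph{branch at} a vertex is a component of the complement of that vertex. Call a branch $B$ \emph{heavy} if, for a vertex $u$ and a left Haar measure $\lambda$,
\[
\sum_{v\in B\cap G\cdot u}\beta^{d(u,v)}=\frac1{\lambda(G_u)}\int_G1_B(g\cdot u)\,\beta^{d(u,g\cdot u)}\,d\lambda(g)=+\infty .
\]
Changing $u$ changes $d(u,g\cdot u)$ by a bounded amount, and changes $1_B(g\cdot u)$ only for $g$ in a compact set. So heaviness does not depend on $u$ and is preserved by $G$.

Since $\beta>\exp(-\delta)$, there is a heavy branch. It consists of its first vertex and finitely many branches at that vertex, one of which is again heavy. Continuing, we find an end $\xi$ such that every branch containing $\xi$ is heavy. Take $g\in G$ with $g\cdot\xi\ne\xi$ and put $\rho$ on the line joining these two ends. Then there are two distinct heavy branches $B_1,B_2$ at $\rho$.

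\medskip\noindent{\it One path.} Let $p_n=\mu(S_v\ge0)$, where $d(\rho,v)=n$. Under the probability measure $\theta^{-n}\exp(S_v/2)\,d\mu$, with expectation $\widetilde\E$, the $2n$ coordinates along the path are i.i.d.\ with law $\theta^{-1/2}\sqrt{d\mu_0\,d\mu_1}$. Both $\exp(\pm\varphi/2)$ are integrable for this law. So $S_v$ becomes a sum of $n$ i.i.d.\ symmetric variables of finite variance $c^2$. By symmetry and Jensen's inequality,
\[
p_n=\theta^n\,\widetilde\E\bigl(\exp(-S_v/2)1_{\{S_v\ge0\}}\bigr)\ge\tfrac12\theta^n\,\widetilde\E\exp(-|S_v|/2)\ge\tfrac12\theta^n\exp(-c\sqrt n/2).
\]
Hence $\sum_n\beta^n/p_n<+\infty$. As $B_j$ is heavy, there must be an $n_j$ for which the set $V_j=\{v\in B_j\cap G\cdot\rho:d(\rho,v)=n_j\}$ has more than $1/p_{n_j}$ elements. Thus $Z_j=|\{v\in V_j:S_v\ge0\}|$ has mean greater than $1$. So for $q<1$ close enough to $1$, we have $\E(q^{Z_j})\le q$ for $j=1,2$.

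\medskip\noindent{\it Branching.} For each $v\in G\cdot\rho$, fix $g\in G$ and $j\in\{1,2\}$ with $g\cdot\rho=v$ and $\rho\notin g\cdot B_j$. This is possible because $B_1\cap B_2=\emptyset$. Call $u\in g\cdot V_j$ a \emph{child} of $v$ if $S_u\ge S_v$. Since the branch $g\cdot B_j$ points away from $\rho$, the number of children has the law of $Z_j$.

Start from $\rho$ and let $N_k$ be the size of the $k$-th generation. The possible children of $v$ lie beyond $v$, all at the same distance from it. So distinct individuals use disjoint sets of edges to determine their children, and these edges were not used in earlier generations. By independence, $\E(q^{N_{k+1}})\le\E(q^{N_k})\le\dots\le q$. Hence $\mu(N_k=0)\le q$ for all $k$. With probability at least $1-q$ the root has infinitely many descendants $v$, and all of them satisfy $S_v\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
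If $\theta<\exp(-\delta)$, then $\sum_{v\in G\cdot\rho}\exp(S_v/2)$ is integrable by \eqref{eq:S}. So for a.e.\ $x$, the set $M(x)$ of $v\in G\cdot\rho$ that maximize $S_v(x)$ is finite and nonempty. It is equivariant by \eqref{eq:S}, and Lemma \ref{lem:marker}(1) applies.

Now let $\theta>\exp(-\delta)$ and let $G$ be unimodular. Write the minimum of $\mu_0$ and $\mu_1$ as $a\nu$, where $a>0$ and $\nu$ is a probability measure. For $0<\varepsilon<a$, the probability measures $\mu_j'=(\mu_j-\varepsilon\nu)/(1-\varepsilon)$ are equivalent to $\nu$, and they tend to $\mu_j$ in norm as $\varepsilon\to0$. Fix $\varepsilon$ so small that $1-H^2(\mu_0',\mu_1')>\exp(-\delta/2)$. Define $\mu'$ and $S'_v$ from $\mu_0',\mu_1'$, with the root given by Lemma \ref{lem:branching}.

Suppose that \eqref{eq:tree} is not weakly mixing. Since $\mu_j=\varepsilon\nu+(1-\varepsilon)\mu'_j$, Proposition \ref{prop:key} with $s=1-\varepsilon$ and $t=1$ gives an equivariant map $(X,\mu')\to\Fin(E)$. By Lemma \ref{lem:marker}(3) and \eqref{eq:S}, the sum $\sum_{v\in G\cdot\rho}\exp(S'_v)$ is finite $\mu'$-a.e. This contradicts Lemma \ref{lem:branching}.
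\end{proof}

\begin{remark}\label{rem:unimodular}
Unimodularity cannot be dropped. Draw an arrow on each edge of the $5$-regular tree, so that three arrows leave and two arrows enter every vertex. The group $G$ of automorphisms that preserve the arrows is closed, nonelementary and vertex transitive, so $\delta=\log4$. Let $b(v)$ be the number of forward steps minus the number of backward steps on the path from $\rho$ to $v$. Then $b(g\cdot v)=b(v)+b(g\cdot\rho)$.

Put $z=\sqrt{2/3}$. Sorting paths by the direction of their last step, the sums $\sum_{d(\rho,v)=n}z^{b(v)}$ are computed by the transfer matrix
\[
\begin{pmatrix}3z&z^{-1}\\2z&2z^{-1}\end{pmatrix},\qquad\text{with eigenvalues }\sqrt6\pm\sqrt2 .
\]
Since $\sqrt6+\sqrt2<4$, we can choose $\mu_0,\mu_1$ with $1/4<\theta<(\sqrt6+\sqrt2)^{-1}$. By \eqref{eq:S}, the series $\sum_vz^{b(v)}\exp(S_v/2)$ then converges a.e., and the finite set of vertices that index its largest terms is equivariant. By Lemma \ref{lem:marker}, the action \eqref{eq:tree} is dissipative up to compact stabilizers and is not weakly mixing, although $1-H^2(\mu_0,\mu_1)>\exp(-\delta/2)$.
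\end{remark}

\end{document}
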